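\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ehr}{ehr}

\title[Equidecomposability of Ehrhart-equivalent $3$-polytopes]
{A short proof that Ehrhart-equivalent $\boldsymbol 3$-polytopes are equidecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erbe, Haase and Santos proved that lattice $3$-polytopes with equal Ehrhart functions are $\GL_3(\Z)$-equidecomposable into half-unimodular simplices. We give a short proof from first principles. It needs no classification of simplices and no quasipolynomials, and the pieces come from lexicographic triangulations. White's theorem that empty tetrahedra have width one is not assumed: we obtain it by a brief induction on the volume.
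\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Motivation}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$ and look at the tetrahedra
\[
P=\conv\bigl(e_1,e_2,e_3,(4,1,1)\bigr)
\quad\text{and}\quad
P'=\conv\bigl(e_1,e_2,e_3,(3,2,1)\bigr).
\]
Both $kP$ and $kP'$ contain $\binom{k+3}{3}+4\binom{k+1}{3}$ lattice points. No single lattice automorphism accounts for this. Indeed, $P$ has two pairs of opposite edges that lie in adjacent lattice planes, and $P'$ has only one. Cutting into lattice simplices does not help either, because the vertices are the only lattice points available.

With half-integer points the situation changes. Each of the two tetrahedra can be cut into forty copies of
\[
\Delta:=\conv\bigl(0,\tfrac12e_1,\tfrac12e_2,\tfrac12e_3\bigr),
\]
and the lower-dimensional pieces can be matched up as well. Erbe, Haase and Santos~\cite{EHS} showed that every coincidence between Ehrhart functions of lattice $3$-polytopes arises like this. The purpose of this note is to simplify the proof.

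\subsection{Framework}
A \emph{lattice $3$-polytope} is a three-dimensional polytope in $\R^3$ with vertices in $\Z^3$. A \emph{unimodular transformation} is a map $x\mapsto Mx+t$ with $M\in\GL_3(\Z)$ and $t\in\Z^3$. The image of a set under such a map is called a \emph{copy} of it. The \emph{Ehrhart function} of a bounded set $S\subset\R^3$ is
\[
\ehr(S;k):=|kS\cap\Z^3|=|S\cap\tfrac1k\Z^3|,\qquad k=1,2,\dots
\]
It is additive on disjoint unions. It is also the same for all copies of $S$, since unimodular transformations permute $\frac1k\Z^3$.

\begin{definition}
Polytopes $P$ and $P'$ are \emph{Ehrhart-equivalent} if their Ehrhart functions agree. They are \emph{$\GL_3(\Z)$-equidecomposable} if there are partitions $P=S_1\sqcup\dots\sqcup S_m$ and $P'=S'_1\sqcup\dots\sqcup S'_m$ into relatively open simplices in which each $S'_i$ is a copy of $S_i$.
\end{definition}

The second property implies the first, and both make sense in any dimension.

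\begin{question}[Haase and McAllister {\cite[Question~4.1]{HM}}]
Does Ehrhart-equivalence imply equidecomposability?
\end{question}

For rational polytopes it does not~\cite{EHS,TW}. For lattice polygons it does, because they have unimodular triangulations; see Greenberg~\cite{Greenberg} for a finer result. Lattice $3$-polytopes were settled in~\cite{EHS}, with pieces of denominator at most two. That proof builds on White's classification of empty tetrahedra~\cite{White} and on the dissections of their second dilations due to Kantor and Sarkaria~\cite{KS} and to Santos and Ziegler~\cite{SZ}.

Very recently Liu, Tang and Tao~\cite{LTT} gave a positive answer for lattice polytopes of every dimension, by combining the Betke--Kneser theorem~\cite{BK} with a cancellation theorem. The denominators of their pieces may depend on the polytopes, so their result does not contain the one below.

\subsection{Result and structure of proof}
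A simplex is \emph{unimodular} if it is a copy of a face of $\conv(0,e_1,e_2,e_3)$. A simplex $S$, or its relative interior, is \emph{half-unimodular} if $2S$ is unimodular.

\begin{theorem}[Erbe, Haase and Santos~\cite{EHS}]
\label{thm:main}
Any two Ehrhart-equivalent lattice $3$-polytopes have a $\GL_3(\Z)$-equidecomposition all of whose pieces are half-unimodular.
\end{theorem}

We keep the plan of~\cite{EHS}: triangulate into empty tetrahedra, halve them, cut the halves into seven kinds of pieces, and count. Each of its ingredients is either dropped or replaced by something shorter.

In Section~\ref{sec:tiles} we take the pieces to be copies of the open faces of $\Delta$ from the outset, so half-unimodular simplices need not be classified.

Section~\ref{sec:empty} contains the two main changes. The first is a proof of White's width-one theorem, which~\cite{EHS} takes from the literature. The usual proofs analyze identities between fractional parts; see~\cite{KR} and the references there. We instead attach a unimodular tetrahedron, split the union into three smaller empty tetrahedra, and apply induction to two of them. The coordinates we use go back to Scarf~\cite{Scarf}, and lowering volumes by attaching a simplex and retriangulating is a device from the proof of the Betke--Kneser theorem. We have not seen it applied to White's theorem.

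The second change concerns the halves. In~\cite{EHS} one lists their half-integer points, threads two monotone paths through them, triangulates the resulting nonconvex regions and assembles six families of tetrahedra. For the proof that these fit together the reader is referred to~\cite{KS,SZ}. We observe that the lexicographic triangulation, with one edge bisected, already works. The outcome is of the kind described in~\cite[Section~4]{SZ}, but it is a triangulation by construction and never has to be written down.

In Section~\ref{sec:proof} we match the pieces using only the first dilation in which each one contains a lattice point. This triangularity is noted in a remark in~\cite{EHS}. Not even Ehrhart's theorem is needed. Beyond basic facts on convexity and lattice bases, the whole argument rests on two textbook statements, Lemmas~\ref{lem:triangle} and~\ref{lem:placing}, whose proofs we recall.

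\section{The seven open faces of $\Delta$}
\label{sec:tiles}

The tetrahedron $\Delta$ is given by $x_1,x_2,x_3\ge0$ and $x_1+x_2+x_3\le\frac12$. Up to a permutation of the coordinates, the relative interior of each nonempty face is therefore one of the sets $F_1,\dots,F_7$ defined by
\begin{align*}
F_{2i+1}&:=\bigl\{x\in\R_{>0}^{i}\times\{0\}^{3-i} : x_1+x_2+x_3<\tfrac12\bigr\}, && i=0,1,2,3,\\
F_{2i}&:=\bigl\{x\in\R_{>0}^{i}\times\{0\}^{3-i} : x_1+x_2+x_3=\tfrac12\bigr\}, && i=1,2,3.
\end{align*}

\begin{definition}
A \emph{tile of type $w$} is a copy of $F_w$.
\end{definition}

Tiles are relatively open half-unimodular simplices. The next lemma explains the numbering, and shows that the type of a tile is unique.

\begin{lemma}
\label{lem:first}
We have $\ehr(F_w;k)=0$ for $k<w$, and $\ehr(F_w;w)=1$.
\end{lemma}

\begin{proof}
The lattice points of $kF_{2i+1}$ correspond to the $i$-tuples of positive integers with sum less than $k/2$, and those of $kF_{2i}$ to the $i$-tuples with sum equal to $k/2$. The least possible sum is $i$, and exactly one tuple attains it.
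\end{proof}

\section{Cutting empty tetrahedra into tiles}
\label{sec:empty}

Our goal here is to partition an arbitrary lattice $3$-polytope into tiles. A lattice simplex is \emph{empty} if its vertices are its only lattice points. The \emph{determinant} of a lattice tetrahedron is six times its volume. It equals $1$ exactly when the tetrahedron is unimodular. We begin with the two textbook statements.

\begin{lemma}
\label{lem:triangle}
An empty triangle and a lattice point in an adjacent parallel lattice plane span a unimodular tetrahedron.
\end{lemma}

\begin{proof}
Let the triangle be $\conv(0,u,v)$. Together with its image under $x\mapsto u+v-x$ it covers the parallelogram spanned by $u$ and $v$, whose only lattice points are thus its vertices. So $u,v$ is a basis for the lattice in their plane, and any lattice point in an adjacent plane completes it to a basis of $\Z^3$.
\end{proof}

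We order $\R^3$ lexicographically, comparing first $x_3$, then $x_2$, then $x_1$.

\begin{lemma}
\label{lem:placing}
Let $A\subset\R^3$ be finite and not contained in a plane. Then $\conv(A)$ has a triangulation with vertex set $A$ and the following property. If $s$ is the last vertex of one of its tetrahedra and $H$ is the plane through the other three, then $s$ is the first point of $A$ in the open half-space that is bounded by $H$ and contains $s$.
\end{lemma}

\begin{proof}
This is the placing triangulation~\cite[Section~4.3.1]{DRS}. Insert the points of $A$ in order. Each new point $s$ lies outside the convex hull $C$ of the earlier ones, because the points of $\R^3$ that precede $s$ form a convex set. Extend the triangulation of $C$ by joining $s$ to all simplices visible from $s$. The base of each new tetrahedron is a visible triangle, so its plane has $C$ weakly on one side and $s$ strictly on the other.
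\end{proof}

Since all points of $A$ are vertices of this triangulation, no simplex in it contains a point of $A$ besides its own vertices.

\begin{theorem}[White~\cite{White}]
\label{thm:white}
For every empty tetrahedron $T$ there is an affine function $f$ with integer coefficients that equals $0$ at two vertices of $T$ and $1$ at the other two.
\end{theorem}

\begin{proof}
We use induction on the determinant $q$ of $T$. If $q=1$, we may assume $T=\conv(0,e_1,e_2,e_3)$ and take $f=x_1+x_2$. Let $q>1$.

\emph{Coordinates.} By Lemma~\ref{lem:triangle} we can attach a unimodular tetrahedron to the outside of a facet of $T$. Choose coordinates in which it is $T_0=\conv(0,e_1,e_2,e_3)$ and
\[
T=\conv(e_1,e_2,e_3,v),\qquad v=(a,b,c),\qquad a+b+c=q+1.
\]
For $u\in\Z^3$ with coordinate sum zero, the unimodular shear $x\mapsto x+(x_1+x_2+x_3-1)u$ fixes $e_1,e_2,e_3$ and adds $qu$ to $v$. Replacing $T$ by a sheared copy, we get $1\le a,b\le q$. Then also $c\ge1$, since otherwise
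\[
(1,1,0)=\tfrac1q\bigl(v+(q-a)e_1+(q-b)e_2-c\,e_3\bigr)
\]
would be a lattice point of $T$ other than a vertex. After permuting the coordinates we have $q>a\ge b\ge c\ge1$. We claim that $c=1$, so that $f=x_3$ is as required.

\emph{Smaller tetrahedra.} The segment $[0,v]$ crosses the common facet of $T_0$ and $T$, at the point $v/(q+1)$. Hence $T_1=\conv(0,v,e_2,e_3)$ lies in $T_0\cup T$, whose only lattice points are $0,e_1,e_2,e_3,v$. Also $e_1\notin T_1$, because on $T_1$ the inequality $x_1>0$ forces $x_2>0$. So $T_1$ is empty, and its determinant is $a<q$.

Let $g$ be the function that induction provides for $T_1$. Replacing $g$ by $1-g$ if necessary, we have $g(0)=0$, and so
\[
g(v)=a\,g(e_1)+b\,g(e_2)+c\,g(e_3).
\]
One of $g(v),g(e_2),g(e_3)$ is $0$ and the other two are $1$. This proves the first of the following statements, and the same argument for $\conv(0,v,e_1,e_3)$ proves the second:
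\begin{align}
&a \text{ divides one of } b+c,\ b-1,\ c-1; \label{eq:a}\\
&b \text{ divides one of } a+c,\ a-1,\ c-1. \label{eq:b}
\end{align}

\emph{Conclusion.} Suppose that $c\ge2$, so that $0<c-1\le b-1<a$. By~\eqref{eq:a}, $a$ divides $b+c$, which means that $a=b=c$ or $a=b+c$. In the second case $a\equiv c\pmod b$, so~\eqref{eq:b} says that $b$ divides $2c$, and $b\in\{c,2c\}$. In every case $c$ divides both $a$ and $b$. But then $v/c$ is a lattice point in the interior of the edge $[0,v]$ of the empty tetrahedron $T_1$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:halves}
For $T$ and $f$ as in Theorem~\ref{thm:white}, each of the halves $T\cap\{f\le\frac12\}$ and $T\cap\{f\ge\frac12\}$ can be triangulated into copies of $\Delta$.
\end{proposition}

\begin{proof}
Passing from $f$ to $1-f$ exchanges the halves, so we treat only the first. As the edges of $T$ are primitive, we can choose coordinates in which $f=x_3$ and $T=\conv(0,e_1,u,v)$, with $u_3=v_3=1$. The second dilation of the half is
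\[
K=\conv\bigl(\{0,2e_1\}\cup Q\bigr),\quad\text{where } Q=[u,v]+[0,e_1]\subset\{x_3=1\}.
\]
A unimodular tetrahedron with a vertex $2t\in2\Z^3$ has the form $2(M\Delta+t)$ with $M\in\GL_3(\Z)$. It therefore suffices to triangulate $K$ into unimodular tetrahedra that each have $0$ or $2e_1$ as a vertex.

Apply Lemma~\ref{lem:placing} to $A=\{0,2e_1\}\cup(Q\cap\Z^3)$. Since $Q$ is flat, every tetrahedron uses at least one of $0$ and $2e_1$. If it uses just one, the opposite facet is an empty triangle in $Q$, and the tetrahedron is unimodular by Lemma~\ref{lem:triangle}.

Every other tetrahedron has the form $\conv(0,2e_1,r,s)$ with $r,s\in Q$ and $r_2<s_2$. The plane through $0,2e_1,r$ meets $Q$ along $x_2=r_2$. So, by Lemma~\ref{lem:placing}, $s$ is the first lattice point of $Q$ with $x_2>r_2$. The slice $Q\cap\{x_2=r_2+1\}$ is nonempty because it meets $[r,s]$. It thus contains a translate of $[0,e_1]$, and hence a lattice point. It follows that $s_2=r_2+1$, that is, $|\det(e_1,r,s)|=1$.

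Now subdivide the edge $[0,2e_1]$ at $e_1$. This splits each tetrahedron of the second kind into the unimodular tetrahedra $\conv(0,e_1,r,s)$ and $\conv(e_1,2e_1,r,s)$, and leaves the others unchanged.
\end{proof}

\begin{corollary}
\label{cor:tiles}
Every lattice $3$-polytope $P$ is a disjoint union of finitely many tiles.
\end{corollary}

\begin{proof}
Let $T$ be an empty tetrahedron, with halves triangulated as in Proposition~\ref{prop:halves}. Take the relative interiors of all simplices of the first half, and of those simplices of the second half that do not lie in $\{f=\frac12\}$. These are tiles, and they partition $T$. Each barycentric coordinate of $T$ is a nonnegative affine function, so on any one tile it is either identically zero or everywhere positive. Hence the relative interior of every face of $T$ is partitioned into tiles as well.

Lemma~\ref{lem:placing}, applied to $A=P\cap\Z^3$, triangulates $P$ into empty tetrahedra. So $P$ is a finite disjoint union of relative interiors of faces of empty tetrahedra, and we partition each of these separately.
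\end{proof}

\section{Matching the pieces}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ and $P'$ be Ehrhart-equivalent lattice $3$-polytopes. Partition them by Corollary~\ref{cor:tiles}, and let $n_w$ and $n'_w$ be the respective numbers of tiles of type $w$. For every $k\ge1$,
\[
0=\ehr(P;k)-\ehr(P';k)=\sum_{w=1}^{7}(n_w-n'_w)\ehr(F_w;k).
\]
If $k$ were the least index with $n_k\ne n'_k$, then by Lemma~\ref{lem:first} the sum would equal $n_k-n'_k\neq0$. So $n_w=n'_w$ for all $w$. Pairing off tiles of equal type gives the required equidecomposition.
\end{proof}

\begin{remark}
Lemma~\ref{lem:first} also lets one compute $n_1,\dots,n_7$ successively from the first seven values of the Ehrhart function. For the two tetrahedra of the introduction these values are $4,14,36,75,136,224,344$, and they give
\[
(n_1,\dots,n_7)=(4,10,32,29,68,20,40).
\]
\end{remark}

\end{document}
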